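\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\err}{\mathfrak e}
\newcommand{\tb}{\mathbf t}
\newcommand{\kb}{\mathbf k}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Fb}{\mathbf F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
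\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weighted estimates and finite rank theorem]{Weighted estimates for a pair of elliptic equations and a finite rank theorem for Toeplitz operators in spaces of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a second order elliptic operator with smooth coefficients and real principal part, in any dimension $n\ge2$. We prove that if a compactly supported distribution $F$ has infinite support, then the Toeplitz operator with symbol $F$ in the space of solutions of $Lu=\lambda u$ has infinite rank for all real $\lambda$ outside a countable set. For the equation $(\partial_t^2+L)u=0$ in a cylinder there are no exceptions: a Toeplitz operator of rank $N$ has its symbol supported at no more than $N$ points. No analyticity and no geometric conditions are assumed. The proof combines the additivity of the mean type of analytic functions with a weighted $L^2$ estimate of H\"ormander type for a pair of elliptic equations.
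\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
H\"ormander's weighted estimate for the $\bar\partial$-equation \cite[Theorem 4.4.2]{H1} allows one to correct an approximately holomorphic function to a holomorphic one. Used near a totally real submanifold, as in \cite{HW}, it shows that smooth functions on the submanifold are limits of holomorphic ones. In this paper we obtain an estimate of the same kind for the system
\[
L_{1,x}v(x,y)=f_1,\qquad L_{2,y}v(x,y)=f_2 .
\]
Here $L_1,L_2$ is a \emph{pair of Laplace type}. This means that $L_j=\Delta_g+b_j+c_j$, with a common smooth Riemannian metric $g$, smooth complex vector fields $b_j$ and smooth complex functions $c_j$. Solutions of the homogeneous system will be called \emph{joint solutions}. They take the place of holomorphic functions, and the diagonal $x=y$ takes the place of the totally real submanifold.

\subsection{}
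The estimate is designed for the finite rank problem for Toeplitz operators. Luecking \cite{Lu} proved that a compactly supported measure which generates a finite rank Toeplitz operator in the Bergman space has finite support. Alexandrov and Rozenblum \cite{AR} extended this to distributions and also treated harmonic functions. In the Fock space, the compactness of the support was removed by Borichev and Rozenblum \cite{BR} for functions and by Rozenblum and Shirokov \cite{RS} for distributions.

The setting in which the problem is described in \cite{Ro,RS} is much wider: the Bergman space may consist of solutions of an elliptic equation. The proofs, however, depend on multiplying holomorphic functions or on exponential solutions. Solutions of the latter kind are also used in \cite{SRM}, where the Schr\"odinger equation in a Euclidean domain is treated, with bounded symbols. Neither tool exists when the principal coefficients are arbitrary smooth functions. In that case even the question of rank \emph{zero} is the linearized anisotropic Calder\'on problem. It was settled only recently, for symbols in $L^2$, by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.5]{CFKU}, who built on \cite{OA}; for analytic coefficients see \cite{BLU}.

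We consider an arbitrary finite rank and arbitrary compactly supported distributions. Let $M$ be a connected noncompact manifold of dimension $n\ge2$, without boundary, and let $L_1,L_2$ be a pair of Laplace type on $M$. We denote by $\Sol(L)$ the space of global solutions of $Lu=0$, and set $\tb_F(u,v)=\langle F,uv\rangle$.

\begin{theorem}\label{main1}
Suppose that the support of $F\in\Ec'(M)$ contains more than $N$ points. Then the set of those $\lambda\in\C$ for which $\tb_F$ has rank at most $N$ on $\Sol(L_1-\lambda)\times\Sol(L_2-\lambda)$ has no finite accumulation point. In particular, if $\supp F$ is infinite, then the rank is infinite for all $\lambda$ outside a countable set.
\end{theorem}

\begin{theorem}\label{main2}
Let $F\in\Ec'(\R\times M)$. The form $\tb_F$ has finite rank on $\Sol(\partial_t^2+L_1)\times\Sol(\partial_t^2+L_2)$ if and only if $F$ is a finite combination of $\delta$-distributions and their derivatives. The number of points in $\supp F$ does not exceed the rank.
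\end{theorem}

Theorem \ref{main2} solves the finite rank problem for cylinders with an arbitrary smooth cross-section $M$. For a general equation we do not know whether the exceptional set in Theorem \ref{main1} is always empty.

\subsection{}
Section 2 contains definitions and standard facts. In Section 3 we evaluate the determinants of the form on resolvents. We find that finite rank makes all but finitely many outer boundary points of $\supp F$ \emph{silent}: in the language of waves, a signal sent from near such a point produces no immediate echo.

It remains to show that the support cannot be silent. In Section 4 we prove the weighted estimate, and in Section 5 we use it to construct joint solutions with prescribed values on the diagonal. These two sections replace, for distributions, the local uniqueness theorem of \cite{CFKU}. Their geometric mechanism, a shrinking conformal radius and the convexity of the distance in negative curvature, is that of \cite{OA,CFKU}, where it serves to continue Green kernels. The main theorems are proved in Section 6.

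\section{Toeplitz operators in spaces of solutions}

\subsection{Operators and forms}
Let $\Omega\Subset M$ be open, let $L=\Delta_g+b+c$, and let $\lambda$ be real. The Bergman space $\mathcal B_\lambda$ consists of the solutions of $Lu=\lambda u$ in $L^2(\Omega)$. For $F\in L^\infty(\Omega)$ or $F\in\Ec'(\Omega)$, the Toeplitz operator in $\mathcal B_\lambda$ is defined by $(\mathbf T(F)u,v)=\langle F,u\bar v\rangle$. Solutions on $M$ restrict to elements of $\mathcal B_\lambda$. Hence the rank of $\mathbf T(F)$ is at least the rank of $\tb_F$ for the pair $L-\lambda$, $\bar L-\lambda$, and our theorems apply to $\mathbf T(F)$ with no conditions on $\partial\Omega$.

\subsection{Approximation and interpolation}
We use two classical facts. The first is the Lax--Malgrange theorem \cite{Ma}: if $K$ is compact and $M\setminus K$ has no relatively compact components, then every solution near $K$ is a $C^\infty$ limit, near $K$, of global solutions.

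The second is the propagation of smallness, a consequence of Carleman estimates (see \cite[Section 17.2]{H2}, \cite{ARRV}). If $D\subset\R^m$ is a bounded domain, $S\Subset D$, and $B_*\Subset D$ is a ball, then solutions in $D$ satisfy
\begin{equation}\label{small}
\|w\|_{L^2(S)}\le C\|w\|_{L^2(B_*)}^{\vartheta}\|w\|_{L^2(D)}^{1-\vartheta}.
\end{equation}
The same $\vartheta\in(0,1)$ serves for all operators of Laplace type with coefficients sufficiently $C^2$-close to those of the Euclidean Laplacian.

\begin{lemma}\label{jets}
Let $L$ be of Laplace type, and let $x_1,\dots,x_{N}\in M$ be distinct.

(a) Let $h$ be a homogeneous polynomial in local coordinates centered at $x_1$, harmonic for the constant metric $g(x_1)$. There is $u\in\Sol(L)$ with leading Taylor term $h$ at $x_1$ which vanishes to any prescribed finite order at the other points.

(b) Products of two homogeneous harmonic polynomials span all polynomials.

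(c) If $\supp F=\{x_1,\dots,x_N\}$, then the rank of $\tb_F$ on $\Sol(L_1)\times\Sol(L_2)$ is finite and at least $N$.
\end{lemma}

\begin{proof}
A local solution with leading term $h$ exists \cite{Be}. Jets of a fixed order at the points $x_i$ form a finite-dimensional space. So, by the Lax--Malgrange theorem, global solutions have the same jets as local ones. This gives (a).

Any real vector $\xi$ is a sum $\zeta+\zeta'$ of two complex isotropic vectors. Expanding $(\zeta\cdot x+\zeta'\cdot x)^d$, we get (b).

In (c), the rank is finite since $\tb_F$ depends only on finite jets. By (b), for each $i$ there are $h_1,h_2$ whose product is not annihilated by the top order part of $F$ at $x_i$, the degree of $h_1h_2$ being equal to that order. The corresponding solutions from (a) give a nonsingular diagonal $N\times N$ matrix.
\end{proof}

\section{Finite rank forms and resolvents}

\subsection{Definitions}\label{setup}
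To treat both theorems together, we fix $\sigma_1,\sigma_2\in\C$ and set
\[
L_j(k)=L_j-(k+\sigma_j)^2 .
\]
Let $K$ be the union of $\supp F$ and the relatively compact components of its complement. Then $K$ is compact and $\partial K\subset\supp F$. We put $O=M\setminus K$.

Embed a neighborhood of $K$ in a closed manifold $\widehat M$, and extend the pair $L_1,L_2$ to $\widehat M$. The resolvents $R_j(k)=L_j(k)^{-1}$ on $\widehat M$ are meromorphic in $k\in\C$. The norm of $(\Delta_g-k^2)^{-1}:L^2\to H^1$ is $O(1/|\re k|)$ for $|\re k|\ge1$. Hence, by the Neumann series, $R_j(k)$ is bounded for $|\re k|\ge k_1$, with some $k_1\ge1$. Adding the same imaginary constant to $\sigma_1$ and $\sigma_2$ only translates $k$, so we may assume that there are no poles on the real line.

For $\vf,\psi\in L^2$ supported in a compact set $S\subset\widehat M\setminus K$ we set
\[
\kb(k;\vf,\psi)=\langle F,\,R_1(k)\vf\cdot R_2(k)\psi\rangle .
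\]
By interior elliptic estimates,
\begin{equation}\label{poly}
|\kb(k;\vf,\psi)|\le C_S|k|^{C}\|\vf\|\|\psi\|,\qquad |\re k|\ge k_1 .
\end{equation}

\begin{definition}
A point $p\in\partial K$ is \emph{silent} if there are $\eta>0$ and a neighborhood $\Uc$ of $p$ such that, for each compact $S\subset\Uc\cap O$ and all $\vf,\psi\in L^2$ supported in $S$,
\begin{equation}\label{silent}
|\kb(k;\vf,\psi)|\le C_Se^{-\eta|k|}\|\vf\|\|\psi\|,\qquad k\in\R .
\end{equation}
\end{definition}

\subsection{Determinants}

\begin{proposition}\label{det}
Suppose that $\tb_F$ has rank at most $N$ on $\Sol(L_1(k))\times\Sol(L_2(k))$ for all $k$ in a set with a finite accumulation point. Then at most $2N$ points of $\partial K$ are not silent. If $\sigma_1=\sigma_2$, there are at most $N$ such points.
\end{proposition}

\begin{proof}
For $f$ holomorphic and polynomially bounded in $\re k\ge k_1$, let
\[
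\type f=\limsup_{k\to+\infty}k^{-1}\log|f(k)|
\]
be its mean type. By the Nevanlinna factorization \cite[Theorems 9, 10]{dB}, we have $\type(f_1f_2)=\type f_1+\type f_2$. This is a form of Titchmarsh's convolution theorem.

Call $p\in\partial K$ \emph{loud} if, for every neighborhood $\Uc$ and every $\eta>0$, there are $\vf,\psi$ with compact supports in $\Uc\cap O$ such that $\type\kb(\cdot;\vf,\psi)>-2\eta$. Suppose that $p_0,\dots,p_N$ are distinct loud points. Choose $\eta$ and neighborhoods of these points with mutual distances at least $4\eta$, and take the corresponding $\vf_i,\psi_i$.

For large real $k$ and a Lipschitz function $\phi$ with $|\nabla\phi|\le\frac12$, multiplication of the equation by $e^{2k\phi}\bar u$ and integration by parts give the Agmon estimate $\|e^{k\phi}R_j(k)\vf\|\le C\|e^{k\phi}\vf\|$. Take for $\phi$ half the distance to the support of the source, and apply elliptic estimates on balls of radius $1/k$. We obtain
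\[
\type\kb(\cdot;\vf_i,\psi_j)\le-2\eta,\qquad i\ne j .
\]
Thus, in the expansion of $\det(\kb(k;\vf_i,\psi_j))_{i,j=0}^N$, the diagonal product has strictly larger type than every other term. So the determinant is not identically zero. On the other hand, $R_1(k)\vf_i$ and $R_2(k)\psi_j$ are solutions near $K$. By the Lax--Malgrange theorem, the determinant vanishes on a set with a finite accumulation point. Since it is meromorphic, this is a contradiction.

So there are at most $N$ loud points. If $p$ is not loud, then for some $\Uc$ and $\eta$ all the types in question are at most $-2\eta$. By \eqref{poly} and the Phragm\'en--Lindel\"of principle,
\[
|\kb(k;\vf,\psi)|\le C_S|k|^Ce^{-2\eta\re k}\|\vf\|\|\psi\|,\qquad\re k\ge k_1 .
\]
The same reasoning in the left half-plane excludes at most $N$ further points. If $\sigma_1=\sigma_2$, it is not needed, since $\kb$ is then an even function of $k+\sigma_1$. For real $k$ with $|k|\le k_1$, \eqref{silent} holds because there are no real poles.
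\end{proof}

\section{Weighted estimates for a pair of equations}

\subsection{The statement}
Let $(X,g)$ be complete and simply connected, of dimension $m\ge3$, with curvature tensor $R$. We call a pair $L_j=\Delta+b_j+c_j$ on $X$ \emph{$\e$-admissible} if there are a smooth function $\omega$ and a smooth vector field $Y$ such that
\begin{equation}\label{adm}
\begin{gathered}
0<\inf\omega,\qquad \omega\le\e,\qquad |\nabla\omega|+|\nabla^2\omega|\le\e\omega,\\
\sec\le-\omega^2,\qquad |R|\le\e\omega,\qquad |\nabla^iR|\le\e\omega^2\quad(i=1,2,3),\\
|b_j|+|\nabla b_j|+|c_j|\le\e\omega,\qquad |Y|\le3\omega,\qquad\dv Y\ge\omega^2 .
\end{gathered}
\end{equation}
We always assume that $\e$ is small.

On $Z=X\times X$, let $r$ be the distance between $x$ and $y$. Put $\omega_1=\omega(x)$, $\omega_2=\omega(y)$ and $\varpi=\omega_1+\omega_2$. Fix a smooth function $f_0$ with $f_0''>0$ which equals $1+r^2/2$ for $r\le1$ and $e^r$ for $r\ge3$. Our weight is
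\[
\Phi=f(r),\qquad f=\nu f_0 ,
\]
with a large constant $\nu$. Throughout, $L_j$ acts in the $j$-th variable.

\begin{theorem}\label{weighted}
There are $\nu,\e,C>0$, depending only on $m$, with the following property. Let the pair be $\e$-admissible, $e^{-\Phi}f_j\in L^2(Z)$, and $L_2f_1=L_1f_2$. Then there is $v$ such that $L_1v=f_1$, $L_2v=f_2$ and
\[
\int_Z|v|^2e^{-2\Phi}\le C\int_Z(|f_1|^2+|f_2|^2)\,\varpi^{-2}e^{-2\Phi}.
\]
\end{theorem}

It is essential that $C$ does not depend on $\inf\omega$, and that $|R|$ may be much larger than $\omega^2$.

\subsection{The distance function}
We denote by $\nabla_j,\Delta_j$ the gradient and the Laplacian in the $j$-th variable. The subscripts $\pm$ stand for sums and differences, for example $\Delta_-=\Delta_1-\Delta_2$. Hessians on $Z$ are denoted by two primes, and $\Phi''(\xi)=\Phi''(\xi,\xi)$. Let $q=r^2/2$, $e_j=\nabla_jr$ and $\theta_j=\Delta_jq-m$. Let $\Pi$ be the parallel transport from $x$ to $y$, and let $\perp$ denote the component orthogonal to $e_j$.

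\begin{lemma}\label{geom}
For $\xi=(\xi_1,\xi_2)\in TZ$,
\begin{equation}\label{hess}
q''(\xi)\ge|\Pi\xi_1-\xi_2|^2,\qquad
c\min(r,1)\,\omega_j^2|\xi_j^\perp|^2\le r''(\xi)\le C(1+r^{-1})|\xi|^2 .
\end{equation}
For $r\le1$, the two diagonal blocks of $q''$ equal $g+O(\e\varpi)$. Moreover, $\theta_j\ge0$, and for $i\le2$,
\begin{equation}\label{theta}
|\nabla^i\theta_j|\le C\e\varpi e^{r/10},\qquad|\nabla^i(\theta_1-\theta_2)|\le C\e\varpi^2e^{r/10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to X$ be the geodesic from $x$ to $y$. Along it, $\omega$ varies at most by the factor $e^{\e r}$. The second variation formula reads
\[
q''(\xi)=\int_0^1\big(|J'|^2-\langle R(J,\gamma')\gamma',J\rangle\big)\,dt,
\]
where $J$ is the Jacobi field with end values $\xi_1,\xi_2$. The same integral for $J^\perp$ equals $r\,r''(\xi)$. The lower bounds in \eqref{hess} follow; for the second one, keep only the arc of length $\min(r,1)$ at the $j$-th endpoint. The upper bound, the statement about the diagonal blocks, and $\theta_j\ge0$ follow from the Hessian comparison theorem.

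Let $\Rc(t)\le0$ be the matrix of $R(\cdot,\gamma')\gamma'$ in a parallel frame. Put $\Xi(\Rc)=\tr\mathcal J'(1)-m$, where $\mathcal J''+\Rc\mathcal J=0$, $\mathcal J(0)=0$, $\mathcal J(1)=I$. Then
\[
\theta_2=\Xi(\Rc),\qquad\theta_1=\Xi(\Rc(1-\cdot)),\qquad\Xi(0)=0 .
\]
By the maximum principle, the Dirichlet inverse of $d^2/dt^2+\Rc$ is bounded in the sup norm, uniformly in $\Rc\le0$. This has two consequences. First, on the convex set $\{\Rc\le0\}$ the derivatives of $\Xi$ are bounded by polynomials in $\sup|\Rc|$. Second, the covariant derivatives of $\gamma$, $\gamma'$ and of the frame with respect to $(x,y)$, up to order two, are bounded by polynomials in $r$. Indeed, the derivatives of $\gamma$ solve inhomogeneous Jacobi equations, and those of the frame are integrals of curvature terms.

Hence $\Rc$ and its first two derivatives in $(x,y)$ are $O(\e\varpi(1+r)^Ce^{2\e r})$. For $\partial_t\Rc$ the same holds with $\varpi^2$ in place of $\varpi$, because every term then contains $\nabla^iR$ with $1\le i\le3$. Since $\Rc(t)-\Rc(1-t)$ is an integral of $\partial_t\Rc$, we get \eqref{theta}.
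\end{proof}

We note that $f''\asymp\Phi$, $f'\asymp\Phi\min(r,1)$, and
\[
0\le\Phi''=f''dr^2+f'r''\le C\Phi,\qquad\Delta_j\Phi=\mu(r)+\frac{f'}r\theta_j ,
\]
where $\mu=f''+(m-1)f'/r$. The function $\mu$ is constant for $r\le1$, and $|\mu'|\le Cf'$. By \eqref{theta}, together with two derivatives,
\begin{equation}\label{lap}
\Delta_j\Phi-\mu=O(\e\varpi\Phi^{1.1}),\qquad\Delta_-\Phi=O(\e\varpi^2\Phi^{1.1}).
\end{equation}

\subsection{The a priori estimate}
Let $V_j=f'e_j$ and
\[
P_j=e^{-\Phi}\Delta_je^\Phi=\Delta_j+f'^2+A_j,\qquad A_j=2V_j+\Delta_j\Phi=-A_j^* .
\]
For $a=(a_1,a_2)$ we set
\begin{gather*}
Q(a)=\|P_1^*a_1+P_2^*a_2\|^2+\|P_2a_1-P_1a_2\|^2,\\
\Nc(a)=\int\varpi^2\Phi\,(|\nabla a|^2+\Phi^2|a|^2).
\end{gather*}

\begin{proposition}\label{apriori}
If $\nu$ is large enough, and then $\e$ is small enough, we have $\Nc(a)\le C_\nu Q(a)$ for all $a\in C_0^\infty(Z)^2$.
\end{proposition}

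\begin{proof}
We may assume that $a$ is real. Write $a_1=\beta+\alpha$, $a_2=\beta-\alpha$, $\Lambda^2=f'^2+\Phi$, and
\begin{gather*}
I_0=\sum_{j,k}\|P_ka_j\|^2=\sum_\pm\big(\|P_\pm\alpha\|^2+\|P_\pm\beta\|^2\big),\qquad I=\int\Phi''(\nabla_-\alpha),\\
\Gc=I_0+I+\int\Phi\,(|\nabla\beta|^2+\Lambda^2\beta^2).
\end{gather*}
The letter $\err$ denotes any quantity bounded in absolute value by
\[
o(1)\,\Gc+C_\nu\e\,(\Gc+\Nc(\alpha)),
\]
where $o(1)\to0$ as $\nu\to\infty$. Constants without the subscript $\nu$ do not depend on $\nu$.

\emph{Step 1: identities.} Expanding the squares, we get
\[
Q=I_0+\sum_{j,k}([P_k,P_j^*]a_j,a_k).
\]
The operators $P_1,P_2$ commute, so $[P_k,P_j^*]=-2[P_k,A_j]$. For real test functions $\vf,\psi$, integration by parts gives
\begin{multline}\label{comm}
([P_k,P_j^*]\vf,\psi)=4\int\big(\Phi''(\nabla_k\vf,\nabla_j\psi)+\Phi''(\nabla_j\vf,\nabla_k\psi)\big)\\
+\int(8f''f'^2-2\Delta_j\Delta_k\Phi)\vf\psi-2([A_k,A_j]\vf,\psi).
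\end{multline}
Since $e_jr=1$ and $[e_1,e_2]=0$, we have $[A_2,A_1]=2f''A_-$. Two further integrations by parts give
\begin{align}
\Omega(\vf,\psi)&:=\int\big(\Phi''(\nabla_2\vf,\nabla_1\psi)-\Phi''(\nabla_1\vf,\nabla_2\psi)\big)\notag\\
&\phantom{:}=\int\psi\,(\nabla_1\Delta_2\Phi\cdot\nabla_1\vf-\nabla_2\Delta_1\Phi\cdot\nabla_2\vf)\label{Om}
\end{align}
and, for any smooth function $w$,
\begin{equation}\label{cacc}
\int w|\nabla_j\vf|^2=\int\big(wf'^2-V_jw+\tfrac12\Delta_jw\big)\vf^2-\int w\vf P_j\vf .
\end{equation}

By \eqref{comm} and \eqref{lap}, $\|P_-^*\alpha\|^2=\|P_-\alpha\|^2+8I+\err$. Since $A_-$ is the skew part of $P_-$, it follows that
\begin{equation}\label{Aminus}
\|A_-\alpha\|^2\le4\Gc+\err .
\end{equation}
The form $\Omega$ is antisymmetric, so $\Omega(a_1,a_2)=2\Omega(\alpha,\beta)$. By \eqref{lap}, \eqref{Om} and \eqref{Aminus},
\[
\Omega(\alpha,\beta)=\int\frac{\mu'}{2f'}\,\beta A_-\alpha+\err=\err .
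\]
The terms in \eqref{comm} with $\Delta_j\Delta_k\Phi$ add up to
\[
-2\int\big(\beta^2\Delta_+^2\Phi+2\alpha\beta\,\Delta_+\Delta_-\Phi+\alpha^2\Delta_-^2\Phi\big)=\err .
\]
Here the factor $\varpi^2$ in \eqref{lap} is used. The Hessian terms add up to $8\int\Phi''(\nabla\beta+\nabla_-\alpha)+8\Omega(a_1,a_2)$, and the last terms add up to $-16\int f''\beta A_-\alpha$. Therefore
\begin{equation}\label{Q}
Q=I_0+8I+8H(\beta)+16B(\beta)+\err,
\end{equation}
where
\begin{gather*}
H(\vf)=\int\big(\Phi''(\nabla\vf)+4f''f'^2\vf^2\big),\\
B(\vf)=\int\big(\Phi''(\nabla\vf,\nabla_-\alpha)-f''\vf A_-\alpha\big).
\end{gather*}

\emph{Step 2: the cross term.} Take $\chi_1^2+\chi_2^2=1$, where $\chi_i$ are smooth functions of $\nu^{1/4}r$, with $\chi_1=1$ for $r\le\nu^{-1/4}$ and $\chi_1=0$ for $r\ge2\nu^{-1/4}$. Put $\beta_i=\chi_i\beta$. Since $|\nabla\chi_i|^2\le C\nu^{1/2}$ and $\Lambda^2\ge\nu$, we have $H(\beta)=H(\beta_1)+H(\beta_2)+\err$.

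On the support of $\vf=\chi_1\beta_1$ we have $\Phi=\nu(1+q)$. The mixed blocks of $\Phi''$ contribute $\Omega(\vf,\alpha)=-\Omega(\alpha,\vf)=\err$ to $B(\vf)$. By Lemma \ref{geom}, the diagonal blocks contribute $-\nu\int\vf\Delta_-\alpha+\err$. Hence
\[
B(\chi_1\beta_1)=-\nu\int\chi_1\beta_1P_-\alpha+\err .
\]
On the other hand,
\begin{align*}
H(\beta_1)&\ge\int\big(\nu(\nabla r\cdot\nabla\beta_1)^2+4\nu^3r^2\beta_1^2\big)\\
&\ge-2\nu^2\int\nabla q\cdot\nabla\beta_1^2\ge4m\nu^2\|\beta_1\|^2 .
\end{align*}
Consequently,
\begin{equation}\label{near}
16|B(\chi_1\beta_1)|\le\sqrt{2/m}\,\big(8H(\beta_1)+\|P_-\alpha\|^2\big)+\err .
\end{equation}

On the support of $\chi_2$ we have $\Phi\le C\nu^{-1/2}f'^2$. Together with \eqref{Aminus}, this gives
\[
B(\chi_2\beta_2)=\int\chi_2\Phi''(\nabla\beta_2,\nabla_-\alpha)+\err .
\]
By \eqref{cacc} with $w=\Phi\chi_2^2$ and $\vf=\beta$,
\[
\int\Phi''(\nabla\beta_2)\le C\int f''f'^2\beta_2^2+\err .
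\]
Hence $\int\Phi''(\nabla\beta_2)\le\vartheta_0^2H(\beta_2)+\err$ with a constant $\vartheta_0<1$. The Cauchy inequality for the nonnegative form $\Phi''$ now gives
\begin{equation}\label{far}
16|B(\chi_2\beta_2)|\le\vartheta_0\,\big(8H(\beta_2)+8I\big)+\err .
\end{equation}

Since $m\ge3$, the relations \eqref{Q}, \eqref{near} and \eqref{far} bound $I_0+I+H(\beta_1)+H(\beta_2)$ by $CQ+\err$. The inequalities above also show that $H(\beta_1)+H(\beta_2)\ge c\int\Phi\Lambda^2\beta^2$. Finally, \eqref{cacc} with $w=\Phi$ controls $\int\Phi|\nabla\beta|^2$. Thus
\begin{equation}\label{G}
\Gc\le CQ+\err .
\end{equation}

\emph{Step 3: the estimate of $\alpha$.} Consider first the region $r\le2$ and the field $\widehat Y=(Y(x),\Pi Y(x))$. It annihilates $r$. The derivative of $\Pi$ is an integral of the curvature, so
\[
\dv\widehat Y=\dv Y+O(\e\omega_1^2)\ge\omega_1^2/2 .
\]
For a cut-off function $\chi(r)$ supported in $r\le2$ we get
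\[
\int\chi^2\omega_1^2\alpha^2\le-4\int\chi^2\alpha\,\widehat Y\alpha\le12\int\chi^2\omega_1|\alpha|\,|\Pi\nabla_1\alpha+\nabla_2\alpha| .
\]
In this region $\Phi''\ge cq''$. By \eqref{hess} and by symmetry,
\begin{equation}\label{hardy}
\int_{r\le1}\varpi^2\alpha^2\le CI .
\end{equation}

Next, put $\vf=\omega_j\alpha$, $w=f'^2/\Phi$ and $\Gc'=\Gc+C_\nu\e\Nc(\alpha)$. By \eqref{adm} and \eqref{hess},
\[
\|P_1\vf\|^2+\|P_2\vf\|^2+\int w|(\nabla_j\vf)^\perp|^2\le C\Gc' .
\]
We have $\|A_j\vf\|^2\le\|P_j\vf\|^2+\frac12([P_j,P_j^*]\vf,\vf)$. Using \eqref{comm}, and then \eqref{cacc} with the weight $\Phi$, we obtain
\[
\int w(e_j\vf)^2\le\nu^{-1}\|V_j\vf\|^2\le C\Gc'+C\nu^{-1}\int\Phi\Lambda^2\vf^2 .
\]
Substitute these bounds into \eqref{cacc}. Since $w^2+|V_jw|+|\Delta_jw|\le C\Lambda^2$, we get
\[
\int\frac{f'^4}{\Phi}\vf^2\le C\Gc'+C\nu^{-1}\int\Phi\Lambda^2\vf^2 .
\]
For $r\ge1$, both $f'^4/\Phi$ and $\Phi\Lambda^2$ are comparable to $\Phi^3$. So this part of the last integral is absorbed when $\nu$ is large. The part $r\le1$ is covered by \eqref{hardy}. Hence $\int\Phi^3\vf^2\le C_\nu\Gc'$, and by \eqref{cacc} the same bound holds for $\int\Phi|\nabla\vf|^2$.

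Summing over $j$, we find $\Nc(\alpha)\le C_\nu\Gc$ for small $\e$. The error in \eqref{G} can now be absorbed, by choosing first $\nu$ and then $\e$. Since also $\Nc(\beta)\le C_\nu\Gc$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}}
Let $\widetilde P_j=e^{-\Phi}L_je^\Phi$, and
\[
\Dc a=(\widetilde P_1^*a_1+\widetilde P_2^*a_2,\ \widetilde P_2a_1-\widetilde P_1a_2).
\]
The lower order terms contribute $O(\e\varpi(|\nabla a|+\Phi|a|))$ to $\Dc a$. So, for small $\e$,
\begin{equation}\label{full}
\Nc(a)\le C\|\Dc a\|^2
\end{equation}
for test functions. We extend \eqref{full} to all $a\in L^2$ with $\Dc a\in L^2$.

The system $\Dc$ is elliptic. Hence $a\in H^2_{\rm loc}$, and interior estimates on balls of radius $1/\Phi$ show that $\Phi^{-1}\nabla a\in L^2$. Take a function $\eta_T(r)$, $0<\eta_T\le1$, which equals $1$ for $r\le T$ and a constant times $e^{-2r}$ for $r\ge T+1$, with $|\eta_T'|+|\eta_T''|\le C\eta_T$. Then $\eta_T(|\nabla a|+\Phi|a|)\in L^2$. By means of compactly supported cut-offs whose first two derivatives tend uniformly to zero, \eqref{full} extends to $\eta_Ta$. Therefore $\Nc(\eta_Ta)$ is finite, and
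\[
\Nc(\eta_Ta)\le C\|\Dc a\|^2+C\int_{r\ge T}\big(|\nabla(\eta_Ta)|^2+\Phi^2|\eta_Ta|^2\big).
\]
As $\inf\omega>0$, we have $\varpi^2\Phi\to\infty$ uniformly as $r\to\infty$. So the last term is absorbed for large $T$. Letting $T\to\infty$, we obtain \eqref{full} for $a$.

The rest is H\"ormander's duality argument. Let
\[
\mathcal Tv=(\widetilde P_1v,\widetilde P_2v),\qquad\mathcal Sa=\widetilde P_2a_1-\widetilde P_1a_2
\]
be the maximal operators in $L^2$. The vector $\mathbf f=e^{-\Phi}(f_1,f_2)$ lies in $\ker\mathcal S$. For a test vector $a$, let $a'$ be its orthogonal projection onto $\ker\mathcal S$. The range of $\mathcal T$ lies in $\ker\mathcal S$, so $\Dc a'=(\mathcal T^*a,0)$. By \eqref{full},
\[
|(\mathbf f,a)|=|(\mathbf f,a')|\le C\|\varpi^{-1}\mathbf f\|\,\|\mathcal T^*a\| .
\]
The Hahn--Banach theorem gives the required solution. \qed

\section{Joint solutions with prescribed values on the diagonal}

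Let $B_a=\{x\in\R^m:|x|<a\}$ and $X=B_1$, where $m\ge3$.

\begin{theorem}\label{approx}
Let $L_1,L_2$ be a pair of Laplace type in $\R^m$ whose coefficients are $\e_0$-close in $C^2(\overline X)$ to those of $\Delta$, where $\e_0=\e_0(m)$ is small. Let $0<b<1$, let $e$ be a unit vector, and let $w\in C_0^\infty(X)$ be supported in $\{x\cdot e>b\}$. Then there is a sequence of joint solutions $W_i$ in $X\times X$ such that
\[
W_i(x,x)\to w(x)\ \text{ in }C^\infty(X),\qquad W_i\to0\ \text{ in }C^\infty(\overline B_b\times\overline B_b).
\]
\end{theorem}

\subsection{Approximate solutions}
We denote the metric of the pair by $g_0$.

\begin{lemma}\label{formal}
For every $d\ge2$ there is a smooth function $W^0(x,y)$ which vanishes unless $x\in\supp w+[0,\infty)e$, and satisfies $W^0(x,x)=w(x)$ and $L_jW^0=O(|x-y|^{d-1})$, $j=1,2$.
\end{lemma}

\begin{proof}
We use the variables $x$ and $z=y-x$, and grade Taylor series by the degree in $z$. The leading part of $L_2$ is $\Delta_z=g_0^{ij}(x)\partial_{z_i}\partial_{z_j}$, which lowers the degree by two. The operator $L_-=L_1-L_2$ lowers the degree by at most one. Its leading part is
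\[
D=-2g_0^{ij}(x)\partial_{x_i}\partial_{z_j}+\text{terms without $x$-derivatives}.
\]
Since $L_2$ and $L_-$ commute, so do $\Delta_z$ and $D$. Let $\Hc_l$ be the bundle of homogeneous polynomials of degree $l$ in $z$ annihilated by $\Delta_z$. Then $D$ maps sections of $\Hc_{l+1}$ to sections of $\Hc_l$.

We claim that $DH=G$ is solvable in the class of smooth sections supported in $\supp w+[0,\infty)e$ (compare \cite{Sm}). In an orthonormal frame, the symbol of the transposed operator $D^t$ is, up to a constant, the multiplication by $\xi\cdot\zeta$ in the ring $\C[\zeta]/(\zeta\cdot\zeta)$. For $m\ge3$ this ring has no zero divisors. So the symbol is injective for all complex $\xi\ne0$.

By the Nullstellensatz, there is $d_0$ such that every derivative of order $d_0$ of a section $\vf$ is a combination, with smooth coefficients, of derivatives of $D^t\vf$ and of derivatives of $\vf$ of order less than $d_0$. Thus the $(d_0-1)$-jet of $\vf$ satisfies a linear ordinary differential equation along lines parallel to $e$. For compactly supported $\vf$, we get
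\[
\vf(x)=\int_0^\infty\mathcal K(x,s)\,(\mathcal BD^t\vf)(x+se)\,ds
\]
with a smooth matrix $\mathcal K$ and a differential operator $\mathcal B$. By transposition, the section
\[
H(x)=\mathcal B^t\int_0^\infty\mathcal K(x-se,s)^t\,G(x-se)\,ds
\]
solves $DH=G$ and has the required support.

Now suppose that $W$ is a polynomial of degree $l$ in $z$, with $L_2W=O(|z|^{l-1})$ and $L_-W=O(|z|^l)$. For $l=0$ we take $W=w$. Since $\Delta_z$ is surjective on polynomials, we can add a term of degree $l+1$ so that $L_2W=O(|z|^l)$. Let $G$ be the part of degree $l$ of the new $L_-W$. From $L_2L_-W=L_-L_2W=O(|z|^{l-1})$ we get $\Delta_zG=0$. Subtracting from $W$ a solution of $DH=G$, we pass from $l$ to $l+1$. We stop at $l=d$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}
Put $s=|x|^2$. Choose $b^2<s_0<s_1<1$ so that $s\ge s_1$ on $\supp w+[0,\infty)e$. For $\kappa\ge1$ and $0\le s\le1$, define $h=h(s)>0$ by
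\[
s-s_0=h/\kappa-1/h .
\]
Then $h'=(\kappa^{-1}+h^{-2})^{-1}\le h^2$ and $h''=2h^{-3}h'^3>0$. It follows that
\begin{equation}\label{h}
\begin{gathered}
\tfrac12\le h\le3\kappa,\qquad h\ge\kappa(s-s_0),\qquad|h^{(i)}|\le C_ih^{C_i},\\
h\le(s_0-s)^{-1}\quad\text{for }s<s_0 .
\end{gathered}
\end{equation}
With a large constant $A$, set
\[
\omega=A^{-1}e^{-h},\qquad\rho=e^{-\Psi}=(1-s)\omega,\qquad g=\rho^{-2}g_0 .
\]
The metric $g$ is complete on $X$. Consider the pair
\[
\widetilde L_j=\rho^{(m+2)/2}L_j\,\rho^{-(m-2)/2}=\Delta_g+\rho^2b_j+\tilde c_j .
\]
We check that it is $\e$-admissible for all $\kappa$, if $\e_0$ is small and $A$ is large.

Regard $\Psi$ as a function of $s$. Then $\Psi_s\ge(1-s)^{-1}$ and $\Psi_{ss}\ge(1-s)^{-2}$. In the metric $g_0$ we have $|\nabla s|^2\ge3s$ and $\sec_0\le1$, and the trace of the Hessian of $s$ on any two-plane $\pi$ is at least $3$. The formula for a conformal change gives
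\begin{align*}
\rho^{-2}\sec_g(\pi)&=\sec_0(\pi)-\Psi_s\tr_\pi\nabla^2s-\Psi_{ss}|\nabla_\pi s|^2-\Psi_s^2|\nabla_{\pi^\perp}s|^2\\
&\le1-3(1-s)^{-2}.
\end{align*}
Hence $\sec_g\le-\omega^2$. Let $\ell=-\log(1-s)$ and $Y=\rho^2\nabla\ell$, with derivatives still taken in $g_0$. Then $|Y|_g\le3\omega$ and
\[
\dv_gY=\rho^2\big(\Delta_{g_0}\ell+(m-2)\nabla\Psi\cdot\nabla\ell\big)\ge\omega^2 .
\]
By \eqref{h}, $\rho^i|\partial^i\Psi|\le C\omega^ih^C$ for $i\ge1$. Therefore, in the metric $g$,
\begin{gather*}
|\nabla^iR|\le C\omega^{2+i}h^C,\qquad|\nabla^i\omega|\le C\omega^{1+i}h^C,\\
|\nabla(\rho^2b_j)|+|\tilde c_j|\le C\omega^2h^C,\qquad|\rho^2b_j|\le C(m)\e_0\omega .
\end{gather*}
Since $\omega h^C\le C'/A$, all the conditions \eqref{adm} follow. We may also assume that $|\nabla\Psi|_g\le1$, so that
\[
e^{-r}\le\rho(y)/\rho(x)\le e^r,\qquad|x-y|\le Ce^r\rho(x).
\]

Take $W^0$ from Lemma \ref{formal}, and put $\Theta=(\rho(x)\rho(y))^{(m-2)/2}$ and $f_j=\widetilde L_j(\Theta W^0)$. Then
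\[
|f_j|^2\varpi^{-2}\,dV_g(x)\,dV_g(y)\le C_de^{C_dr}\rho(x)^{2d-4}\,dx\,dy .
\]
Moreover, $\rho(x)\le e^{-\kappa(s_1-s_0)}$ wherever $f_j\ne0$. Theorem \ref{weighted} gives a function $v$ such that $W=W^0-\Theta^{-1}v$ is a joint solution for $L_1,L_2$, and
\begin{equation}\label{v}
\|e^{-\Phi}v\|_{L^2(Z)}\le C_de^{-(d-2)(s_1-s_0)\kappa}.
\end{equation}

Near $\overline B_b\times\overline B_b$ we have $W^0=0$. By \eqref{h}, the functions $\rho^{\pm1}$ and $r$ are bounded there uniformly in $\kappa$. So, for $d\ge3$, $W\to0$ there in $L^2$ as $\kappa\to\infty$, and by ellipticity also in $C^\infty$.

Next, let $x$ range over a compact subset of $X$. On the Euclidean ball of radius $ce^{-3\kappa}$ about $(x,x)$ we have $r\le1$ and $\rho\ge ce^{-3\kappa}$. Apply interior estimates on this ball to the elliptic equation
\[
(L_1+L_2)(W^0-W)=(L_1+L_2)W^0 .
\]
By \eqref{v} and Lemma \ref{formal}, the derivatives of $W^0-W$ of order at most $l$ at $(x,x)$ are bounded by
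\[
C_{d,l}\,e^{C_l\kappa}\big(e^{-d(s_1-s_0)\kappa}+e^{-3d\kappa}\big),
\]
where $C_l$ does not depend on $d$. For large $d$ this tends to zero as $\kappa\to\infty$. A diagonal sequence has the required properties. \qed

\section{Proof of the main theorems}

We return to the notation of Section \ref{setup}. A point $p\in\partial K$ is called \emph{accessible} if it lies on the boundary of a coordinate ball contained in $O$. Such points are dense in $\partial K$: take the largest ball in $O$ about a point close to $\partial K$.

\begin{proposition}\label{echo}
No accessible point of $\partial K$ is silent.
\end{proposition}

We suppose that $p$ is accessible and silent, with $\Uc,\eta$ as in \eqref{silent}. We will show that $F=0$ near $p$, which contradicts $\partial K\subset\supp F$.

\subsection{Transformations of the form}
Let $m=n+1$. On $\R\times\widehat M$ consider the pair
\[
\Lb_1=L_1+(\partial_t+i\sigma_1)^2,\qquad\Lb_2=L_2+(\partial_t-i\sigma_2)^2 .
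\]
The resolvents are bounded on the real line. So, by the Fourier transform in $t$, these operators have bounded inverses $G_j$ in every Sobolev space $H^l$. Put $\Fb=1\otimes F$. For large $l$ and any neighborhood $\Vc$ of $K$,
\begin{equation}\label{Hl}
|\langle\Fb,uv\rangle|\le C\|u\|_{H^l(\R\times\Vc)}\|v\|_{H^l(\R\times\Vc)} .
\end{equation}
Let $\vf,\psi\in L^2$ be supported in a fixed compact subset of $\mathbf O=\R\times(\Uc\cap O)$. By Parseval's formula,
\begin{equation}\label{E}
\begin{split}
E(\zeta)&:=\langle\Fb,\,(G_1\vf)(t-\zeta,\cdot)\,(G_2\psi)(t,\cdot)\rangle\\
&\phantom{:}=\frac1{2\pi}\int e^{-ik\zeta}\,\kb(k;\hat\vf(k),\hat\psi(-k))\,dk .
\end{split}
\end{equation}
Thus $E$ is holomorphic in the strip $|\im\zeta|<\eta$ and is bounded there by $C\|\vf\|\|\psi\|$. This is the only place where silence is used.

Choose coordinates $x'$ centered at $p$ such that $g(p)$ is the identity matrix and the touching ball has its center on the positive half of the last axis. Pass to the variables $y=(t,x')/\varrho\in\R^m$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis. For small $\varrho$,
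\[
\overline{B(2\mathbf e_m,2)}\setminus\{0\}\subset\mathbf O .
\]
As $\varrho\to0$, the coefficients of $\varrho^2\Lb_j$ tend to those of $\Delta$ in $C^\infty(|y|\le100)$. In the new units, the strip in \eqref{E} becomes $|\im\zeta|<\eta/\varrho$.

As in \cite{DKSU}, we make the support convex at $p$ by an inversion:
\[
x=\frac{y-\mathbf e_m}{2|y-\mathbf e_m|^2},\qquad u(y)=|y-\mathbf e_m|^{2-m}U(x).
\]
The Kelvin transform preserves harmonic functions. So, in the shell $\frac1{150}<|x|<2$, the equations $\Lb_ju=0$ turn into a pair of Laplace type close to $\Delta$. Using a cut-off, we obtain a pair $L_j^\flat$ in $\R^m$ which agrees with it for $\frac1{100}\le|x|\le1$. For small $\varrho$, this pair satisfies the condition of Theorem \ref{approx}.

The shell $\frac12<|x|<1$ corresponds to a part of $B(\mathbf e_m,1)\subset\mathbf O$. The image of $\R\times K$ lies in $B_{1/2}\cup\{x_0\}$, where $x_0=-\mathbf e_m/2$ corresponds to $y=0$. Fix $\chi_0\in C_0^\infty(|y|<\frac14)$ equal to $1$ near $0$. Transfer the distribution $\chi_0\Fb$, with the Kelvin factors, to a distribution $F_0$ in the variable $x$:
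\[
\langle F_0,UV\rangle=\langle\Fb,\chi_0uv\rangle .
\]
We must prove that $F_0=0$ near $x_0$. Below, $\|U\|_a$ is the norm in $L^2(B_a)$, and $U,V$ denote solutions of $L_1^\flat U=0$, $L_2^\flat V=0$.

\subsection{Reduction to a smaller ball}
We start with a quantitative Runge theorem of the kind proved in \cite{RuS}. Put
\begin{gather*}
\Sigma=\overline{B(0,\tfrac12)}\cup\overline{B(3\mathbf e_1,1)},\qquad\Sigma'=B(0,\tfrac34)\cup B(3\mathbf e_1,2),\\
B_*=B(2\mathbf e_m,\tfrac12).
\end{gather*}

\begin{lemma}\label{runge}
There is $\mu_0>0$, independent of small $\varrho$, with the following property. If $\Lb_2z=0$ in $\Sigma'$, $\|z\|_{L^2(\Sigma')}\le1$ and $0<\e\le1$, then there is $\psi_*\in L^2(B_*)$ such that
\[
\|G_2\psi_*-z\|_{L^2(\Sigma)}\le C\e,\qquad\|\psi_*\|\le C\e^{-\mu_0}.
\]
The constant $C$ may depend on $\varrho$.
\end{lemma}

\begin{proof}
For $f\in L^2(\Sigma)$, the function $w=G_2^tf$ solves the transposed homogeneous equation in the connected set $B(0,10)\setminus\Sigma$. Take $\chi\in C_0^\infty(\Sigma')$ equal to $1$ near $\Sigma$. By \eqref{small},
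\begin{align*}
|\langle f,z\rangle|=|\langle w,[\Lb_2,\chi]z\rangle|&\le C\|w\|_{L^2(B_*)}^\vartheta\|f\|^{1-\vartheta}\\
&\le C\big(\e^{-\mu_0}\|w\|_{L^2(B_*)}+\e\|f\|\big),
\end{align*}
where $\mu_0=(1-\vartheta)/\vartheta$. It remains to apply the Hahn--Banach theorem.
\end{proof}

Let $\gamma$ be the harmonic measure, at the point $0$, of the two boundary lines of the slit strip
\[
\{|\im\zeta|<\eta/\varrho\}\setminus[\tfrac52,\tfrac72].
\]
It tends to $0$ with $\varrho$. We now fix $\varrho$ so small that $(1+\mu_0)\gamma\le\frac12$.

\begin{lemma}\label{interp}
There are $a_0<\frac12$ and $c>0$ such that, for every $\delta\in(0,\frac14)$ and all solutions $U,V$ in $B_{1/2+\delta}$,
\[
|\langle F_0,UV\rangle|\le C_\delta\|U\|_{a_0}^{c}\,\|U\|_{1/2+\delta}^{1-c}\,\|V\|_{1/2+\delta}.
\]
The same inequality holds with the roles of $U$ and $V$ interchanged.
\end{lemma}

\begin{proof}
Take $\varsigma\in C_0^\infty(|y|<30)$ equal to $1$ for $|y|\le20$. Choose $a_0<\frac12$ so that $B_{a_0}$ contains the images of the compact sets $\supp\nabla\varsigma$ and $(\R\times K)\cap\supp(\varsigma(1-\chi_0))$. Take also $\chi\in C_0^\infty(B_{1/2+\delta})$ equal to $1$ near $\overline B_{1/2}$, and regard it as a function of $y$.

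We normalize $\|U\|_{1/2+\delta}=\|V\|_{1/2+\delta}=1$ and define $\e\in(0,1]$ by $\e^{1+\mu_0}=\|U\|_{a_0}$. Constants below may depend on $\delta$. We have
\[
\Lb_1(\varsigma\chi u)=\vf+\vf',\qquad\vf=[\Lb_1,\chi]u,\qquad\vf'=[\Lb_1,\varsigma]u .
\]
The function $\vf$ is supported in a fixed compact subset of $B(\mathbf e_m,1)$, and $\|\vf\|\le C$. By interior estimates, $\|\vf'\|_{H^l}\le C\e^{1+\mu_0}$. Therefore, if $\Vc$ is a small enough neighborhood of $K$,
\begin{equation}\label{Gu}
G_1\vf=\varsigma\chi u-G_1\vf'=\chi_0\chi u+O(\e^{1+\mu_0})\quad\text{in }H^l(\R\times\Vc).
\end{equation}

In the same way we write $G_2\psi=\varsigma\chi v-G_2\psi'$, where now we only know that $\|\psi\|+\|\psi'\|\le C$. Apply Lemma \ref{runge} to the function which equals $G_2\psi'$ in $B(0,\frac34)$ and $-G_2\psi$ in $B(3\mathbf e_1,2)$. It is a solution, because $B(3\mathbf e_1,2)$ does not meet $B(\mathbf e_m,1)$. We obtain $\psi_*$ with $\|\psi_*\|\le C\e^{-\mu_0}$ such that
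\begin{equation}\label{Gv}
G_2(\psi+\psi_*)=
\begin{cases}
\chi v+O(\e)&\text{in }B(0,\frac12),\\
O(\e)&\text{in }B(3\mathbf e_1,1).
\end{cases}
\end{equation}
The errors are solutions, so these bounds hold in $H^l_{\rm loc}$.

Consider the function $E$ in \eqref{E}, in the new units, for the sources $\vf$ and $\psi+\psi_*$. In the strip, $|E|\le C\e^{-\mu_0}$. For $\zeta\in[\frac52,\frac72]$, the translate of $\supp\chi_0$ by $\zeta\mathbf e_1$ lies in $B(3\mathbf e_1,\frac34)$. Thus \eqref{Hl}, \eqref{Gu} and \eqref{Gv} give
\[
|E|\le C\e\quad\text{on }[\tfrac52,\tfrac72],\qquad E(0)=\langle F_0,UV\rangle+O(\e).
\]
By the two-constants theorem, $|E(0)|\le C\e^{1-\gamma-\mu_0\gamma}\le C\e^{1/2}$. This proves the inequality, with $c=1/(2+2\mu_0)$. The argument is symmetric in the two operators.
\end{proof}

The exponent $c$ does not depend on $\delta$. This allows us to remove the outer norms.

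\begin{lemma}\label{inner}
There is $a<\frac12$ such that
\[
|\langle F_0,UV\rangle|\le C\|U\|_a\|V\|_a
\]
for all solutions $U,V$ in $B_{3/4}$.
\end{lemma}

\begin{proof}
For $f\in C_0^\infty(B_{3/4})$ and $\tau\ge\tau_0$ we have the Carleman estimate
\[
\|e^{\tau|x|^2}f\|\le C\|e^{\tau|x|^2}(L_j^\flat)^tf\| .
\]
Indeed, the weight is strictly convex. So the commutator form, computed as in \eqref{comm} on $\tilde f=e^{\tau|x|^2}f$, is at least
\[
c'\tau\|\nabla\tilde f\|^2+c'\tau^3\||x|\tilde f\|^2-C\tau\|\tilde f\|^2 .
\]
The first two terms dominate $\tau^2\|\tilde f\|^2$ and absorb the lower order terms.

Let $a=\frac12-\delta$, and take $\chi\in C_0^\infty(B_a)$ equal to $1$ on $B_{a-\delta}$. By duality, the Carleman estimate gives a solution $U^\tau$ in $B_{3/4}$ with
\[
\|e^{-\tau|x|^2}(U^\tau-\chi U)\|_{3/4}\le C_\delta e^{-\tau(a-\delta)^2}\|U\|_a .
\]
Put $c_0=\frac12(\frac14-a_0^2)$. For small $\delta$ we get
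\[
\|U^\tau-U\|_{a_0}\le C_\delta e^{-c_0\tau}\|U\|_a,\qquad\|U^\tau\|_{1/2+\delta}\le C_\delta e^{3\delta\tau}\|U\|_a .
\]
Construct $V^\tau$ in the same way, and fix $\delta$ with $6\delta<cc_0$. Lemma \ref{interp}, applied to $U-U^\tau$ and to $V-V^\tau$, shows that
\[
\langle F_0,U^\tau V^\tau\rangle\to\langle F_0,UV\rangle,\qquad\tau\to\infty .
\]
Put $U_0=U^{\tau_0}$ and $U_i=U^{\tau_0+i}-U^{\tau_0+i-1}$, and define $V_j$ similarly. Using Lemma \ref{interp} for the factor with the larger index, we obtain
\[
|\langle F_0,U_iV_j\rangle|\le Ce^{(6\delta-cc_0)\max(i,j)}\|U\|_a\|V\|_a .
\]
Summation over $i$ and $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{echo}]
By Lemma \ref{inner}, the form $\langle F_0,UV\rangle$ extends to a bounded bilinear form on $L^2(B_a)\times L^2(B_a)$. Its Schwartz kernel $\Gamma$ is supported in $\overline B_a\times\overline B_a$.

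Let $W$ be a joint solution in $X\times X$. Expand $W(\cdot,y)$ in an orthonormal basis of the space of solutions in $L^2(B_{3/4})$. The partial sums are sums of products $U(x)V(y)$ of solutions. They converge to $W$ in $L^2(B_{3/4}\times B_{3/4})$, and by ellipticity also locally in $C^\infty$. Hence
\[
\langle F_0,W(x,x)\rangle=\langle\Gamma,W\rangle .
\]
Apply this to the sequence from Theorem \ref{approx}, with $a<b<\frac12$ and $e=-\mathbf e_m$. We get $\langle F_0,w\rangle=0$ for every test function $w$ supported in $X\cap\{x\cdot e>b\}$. This set is a neighborhood of $x_0$. Thus $F=0$ near $p$, which is the desired contradiction.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{pencil}
Under the assumption of Proposition \ref{det}, $\supp F$ consists of at most $2N$ points, and of at most $N$ points if $\sigma_1=\sigma_2$.
\end{theorem}

\begin{proof}
By Propositions \ref{det} and \ref{echo}, the number of accessible points obeys the stated bound. Since these points are dense in $\partial K$, the same bound holds for $\partial K$. As $n\ge2$, the set $M\setminus\partial K$ is connected. The nonempty set $O$ is open and closed in it. Hence $K=\partial K$.
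\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If the exceptional values of $\lambda$ had a finite accumulation point, so would their square roots. Theorem \ref{pencil} with $\sigma_1=\sigma_2=0$ would then show that $\supp F$ has at most $N$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{jets}(c), applied on $\R\times M$, it is enough to prove that a form of finite rank $N$ has a symbol with finite support.

Let $\widehat F(\sigma)\in\Ec'(M)$ be the Fourier transform of $F$ in $t$. It is entire in $\sigma$. For $u\in\Sol(L_1-k^2)$ and $v\in\Sol(L_2-k'^2)$ we have
\begin{equation}\label{FT}
\tb_F(e^{ikt}u,e^{-ik't}v)=\langle\widehat F(k'-k),uv\rangle .
\end{equation}
By Theorem \ref{pencil} with $\sigma_1=0$ and $\sigma_2=\sigma$, each $\widehat F(\sigma)$ is supported at no more than $2N$ points.

Suppose that the projection of $\supp F$ to $M$ contains $2N+1$ points. Then there are $2N+1$ test functions $\vf_i$ with disjoint supports such that none of the entire functions $\langle\widehat F(\sigma),\vf_i\rangle$ vanishes identically. For some $\sigma$ they are all nonzero, which is impossible. Therefore $F$ is a finite sum
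\[
F=\sum_{i,\alpha}f_{i\alpha}(t)\otimes\partial^\alpha\delta_{x_i},\qquad f_{i\alpha}\in\Ec'(\R).
\]

Fix $i$, and let $d$ be the largest $|\alpha|$ occurring at $x_i$. Let $h_1,h_2$ be homogeneous harmonic polynomials whose degrees add up to $d$. For every $k$ and $k'$, use Lemma \ref{jets}(a) to choose $u=u_k$ and $v=v_{k'}$ with leading terms $h_1,h_2$ at $x_i$, vanishing to high order at the other points. Then \eqref{FT} equals $\hat f(k'-k)$, where
\[
f=(-1)^d\sum_{|\alpha|=d}\partial^\alpha(h_1h_2)\,f_{i\alpha}.
\]
So the translates of $\hat f$ span a finite-dimensional space. Hence $\hat f$ is an exponential polynomial, and $f$ has finite support. By Lemma \ref{jets}(b), every $f_{i\alpha}$ with $|\alpha|=d$ has finite support.

Removing these terms from $F$ leaves the rank of the form finite. We repeat the last argument with the remaining terms. After finitely many steps we conclude that all $f_{i\alpha}$ have finite support, and so does $F$.
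\end{proof}

\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.
\bibitem{AR} A. Alexandrov, G. Rozenblum, Finite rank Toeplitz operators: some extensions of D. Luecking's theorem, J. Funct. Anal. 256 (2009), 2291--2303.
\bibitem{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, Comm. Pure Appl. Math. 8 (1955), 473--496.
\bibitem{BR} A. Borichev, G. Rozenblum, The finite rank theorem for Toeplitz operators in the Fock space, arXiv:1303.2996.
\bibitem{dB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.
\bibitem{BLU} L. Busch, T. Liimatainen, G. Uhlmann, Density of products of solutions and the linearized Calder\'on problem in an analytic background, arXiv:2610.19288.
\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
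\bibitem{DKSU} D. Dos Santos Ferreira, C. Kenig, J. Sj\"ostrand, G. Uhlmann, On the linearized local Calder\'on problem, Math. Res. Lett. 16 (2009), 955--970.
\bibitem{H1} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.
\bibitem{H2} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{HW} L. H\"ormander, J. Wermer, Uniform approximation on compact sets in $\C^n$, Math. Scand. 23 (1968), 5--21.
\bibitem{SRM} Inverse problems with a single random measurement, preprint, arXiv:2612.13517.
\bibitem{Lu} D. Luecking, Finite rank Toeplitz operators on the Bergman space, Proc. Amer. Math. Soc. 136 (2008), 1717--1723.
\bibitem{Ma} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1956), 271--355.
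\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, github.com/openai/math.
\bibitem{Ro} G. Rozenblum, Finite rank Toeplitz operators in Bergman spaces, arXiv:0904.0171.
\bibitem{RS} G. Rozenblum, N. Shirokov, Some weighted estimates for the $\bar\partial$-equation and a finite rank theorem for Toeplitz operators in the Fock space, arXiv:1304.5048.
\bibitem{RuS} A. R\"uland, M. Salo, Quantitative Runge approximation and inverse problems, Int. Math. Res. Not. (2019), 6216--6234.
\bibitem{Sm} K. T. Smith, Formulas to represent functions by their derivatives, Math. Ann. 188 (1970), 53--77.
\end{thebibliography}

\end{document}
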